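# Sharp solvability and uniqueness for 1-Laplace equations with arbitrary singular reaction terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta_1u=g(u)|Du|+h(u)f$ with zero Dirichlet data, where $0\le f\in L^1$ and $g,h$ satisfy no growth condition at zero or at infinity. We give a necessary and sufficient condition for the existence of a bounded solution. We prove that this solution is unique when $h$ is strictly decreasing. For nonincreasing $h$ and $1\le m<N$, we characterise the pairs $(g,h)$ for which the problem is solvable for every nonnegative $f\in L^m$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary. We consider

$$-\Delta_1u=g(u)|Du|+h(u)f,\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

The *model case* is $g(s)=\lambda s^{-\theta}$, $h(s)=s^{-\gamma}$, with $\lambda,\gamma>0$ and $\theta\geq0$.

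### Previous results

Giachetti, Oliva and Petitta [GOP, Theorems 3.3 and 3.5] obtain a bounded $BV$ solution without jumps. They assume $0<f\in L^N$, that $g\lesssim s^{-\theta}$ and $h\lesssim s^{-\gamma}$ near zero with $\theta<1$ and $\gamma\le1$, and that

$$\mathcal S_1\|f\|_{L^N}\,h(\infty)<1, \tag{1.1}$$

where $\mathcal S_1$ is the Sobolev constant of $W_0^{1,1}$. They also treat $f\ge0$ and $\gamma>1$, in a weaker formulation where the equation is multiplied by $\chi^*_{\{u>0\}}$. For $\theta=1$ they require, among other things, $\limsup_{s\to0}sg(s)<1$ and

$$\operatorname*{ess\,inf}_\omega f>0\quad\text{for every }\omega\Subset\Omega. \tag{1.2}$$

The strongest results we know are those of Martínez Aparicio, Oliva and Petitta [MOP2], for $0<f\in L^{N,\infty}$. They allow $g$ to be non-integrable at zero, provided (1.2) holds and $h(0)=\infty$. In the model case they obtain a bounded solution if $\theta<1$, or if $\theta\ge1$ and (1.2) holds [MOP2, Theorem 1.1]. For non-integrable $g$ they show that the trace is positive on some part of $\partial\Omega$ of positive measure. For $h(0)<\infty$ they give sharp thresholds for the triviality of solutions, with examples where trivial and nontrivial solutions coexist.

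With a reaction gradient term, the uniqueness results we know concern small data [ADS, DS, MOP2]. Data in $L^m$ with $m<N$ have been treated for $g\equiv0$ [LOPS, MOP1] and for a gradient term of the opposite sign [LS].

### New results

Throughout the paper we assume only that

$$g\in C((0,\infty);(0,\infty)),\qquad h\in C((0,\infty);[0,\infty)),\qquad 0\le f\in L^1(\Omega),\quad f\not\equiv0 .$$

We set $h(0)=\liminf_{s\to0}h(s)\in[0,\infty]$ and $0\cdot\infty=0$. With $P(E)$ the perimeter in $\mathbb R^N$, put

$$\Gamma(s)=\int_1^sg,\qquad W=e^{\Gamma},\qquad \Lambda=\inf\Big\{\frac{P(E)}{\int_Ef}:\ E\subset\Omega,\ \int_Ef>0\Big\}.$$

Solutions are defined in Section 2. For bounded functions the notion is that of [GOP, Definition 3.1]. In particular $u\in BV(\Omega)$, and the equation holds on all of $\Omega$ without a characteristic function.

**Theorem A (existence).** *Let $Z=\{M\ge0: h(M)\le\Lambda\}$.*

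1. *Problem (P) has a bounded solution if and only if $Z\ne\emptyset$. In that case there is a solution with $\|u\|_\infty=\min Z$, and no solution has a smaller norm.*
2. *Suppose the infimum $\Lambda$ is attained, which is the case if $f\in L^N$. If $Z=\emptyset$, there is no solution, bounded or not. For every $M>0$ with $h(M)=\Lambda$ there is a solution with $\|u\|_\infty=M$.*
3. *Suppose $\Omega$ is connected and $\int_0^1g=\infty$. Then every solution $u\not\equiv0$ is positive a.e. in $\Omega$, and its trace is positive $\mathcal H^{N-1}$-a.e. on $\partial\Omega$. If also $\Lambda$ is attained, a nontrivial bounded solution exists if and only if $\Lambda\in h((0,\infty))$.*

The isoperimetric inequality gives $\Lambda\ge(\mathcal S_1\|f\|_{L^N})^{-1}$, and the analogous bound in $L^{N,\infty}$. So (1.1) and its Lorentz version imply $Z\neq\emptyset$. Theorem A replaces them by the exact condition, and it needs neither (1.2), nor $f>0$, nor $h(0)=\infty$. It also reaches data that lie in no $L^m$ with $m>1$: if $f(x)=\phi(x_1)$ with $\phi\in L^1(\mathbb R)$, then $\Lambda\ge2/\|\phi\|_1$.

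**Theorem B (comparison and uniqueness).** *Let $h$ be strictly decreasing.*

1. *If $u_1$ is a bounded solution with datum $f_1$ and $u_2$ is any solution with datum $f_2\ge f_1$, then $u_1\le u_2$. In particular, (P) has at most one bounded solution.*
2. *If $h(\infty)<\Lambda$ and $\int_1^\infty g<\infty$, every solution is bounded. Hence (P) has exactly one solution.*

**Theorem C (data below $L^N$).** *Let $h$ be nonincreasing, $1\le m<N$, $m'=\frac m{m-1}\in(1,\infty]$, and $\beta=\frac{N-m}{m(N-1)}$. Then (P) has a solution for every nonnegative $f\in L^m(\Omega)$ if and only if*

$$h(\infty)=0\qquad\text{and}\qquad h\,e^{\beta\Gamma}\in L^{m'}\big((1,\infty),\,g(s)\,ds\big). \tag{1.3}$$

Substituting the model nonlinearities gives the following.

**Corollary.** *In the model case, for all $\lambda,\theta,\gamma$, a bounded solution exists if and only if $\Lambda>0$. This includes every nonnegative $f\in L^{N,\infty}$. The bounded solution is unique, and $\|u\|_\infty=\Lambda^{-1/\gamma}$. For $1\le m<N$, the problem is solvable for every nonnegative $f\in L^m$ exactly in the following cases:*

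- *$\theta>1$;*
- *$\theta=1$ and $m>\dfrac{N\lambda}{\lambda+(N-1)\gamma}$;*
- *$\theta=1$, $m=1$ and $\gamma=\lambda$.*

Boundedness cannot be dropped from Theorem B(1); compare [AbDS]. On the unit ball take $g=2/s$, $h=s^{-2}$ and $f=1$. The bounded solution is $N^{-1/2}$. For every $c\ge1$, the function $(|x|/N+c|x|^{1-N})^{1/2}$ is another solution, with vector field $-x/|x|$.

**Methods and credit.** The $p$-Laplace approximation, the exponential test functions and the localisation at the boundary follow [GOP]. The role of $\Lambda$ when $g=0$ and $h=1$ is classical [K, MST]. Theorem B adapts the rescaling device from the uniqueness proof of Huisken and Ilmanen [HI]. The main point of our existence proof is that we never identify the limit of the singular terms near $\{u=0\}$. We prove an identity on each positive level set, and then obtain a *new* vector field by duality.

## 2. Solutions and their level sets

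We use the standard theory of $BV$ functions [AFP]. Let $X=BV(\Omega)\cap L^\infty(\Omega)$. For $0\le\phi\in X$ put

$$V(\phi)=|D\phi|(\Omega)+\int_{\partial\Omega}\phi=\int_0^\infty P(\{\phi>t\})\,dt.$$

Boundary integrals are taken with respect to $\mathcal H^{N-1}$, and $\phi^*$ is the precise representative. We write $N'=N/(N-1)$ and

$$T_ku=\min(u,k),\qquad u^{a,b}=\max(a,\min(u,b)),\qquad E_t=\{u>t\}.$$

Let $z\in L^\infty(\Omega;\mathbb R^N)$ with $|z|\le1$. We use the following facts from [An, CF, Ca, CD]; see also [GOP, §2.2].

**(F1)** If $-\operatorname{div}z\ge0$ in $\mathcal D'(\Omega)$, then $\operatorname{div}z$ is a finite measure [GOP, Lemma 2.3].

**(F2)** If $\operatorname{div}z$ is a finite measure, it vanishes on $\mathcal H^{N-1}$-null sets, and $z$ has a normal trace with $|[z,\nu]|\le1$. For $\phi\in X$, the pairing $(z,D\phi)=\operatorname{div}(\phi z)-\phi^*\operatorname{div}z$ is a measure with $|(z,D\phi)|\le|D\phi|$. For $\varphi\in C^1(\mathbb R^N)$,

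$$\int_\Omega\varphi\,\operatorname{div}(\phi z)+\int_\Omega\phi\, z\cdot\nabla\varphi=\int_{\partial\Omega}\varphi\,\phi\,[z,\nu].$$

In particular, with $\mu=-\operatorname{div}z$,

$$\int_\Omega\phi^*d\mu=\int_\Omega(z,D\phi)-\int_{\partial\Omega}\phi\,[z,\nu]. \tag{2.1}$$

**(F3)** If moreover $\phi$ has no jump part and $\psi\in C^1(\mathbb R)$ is nondecreasing, then $(z,D\psi(\phi))=\psi'(\phi^*)(z,D\phi)$ [CD, Proposition 4.5].

It is convenient to allow a general source in place of $h(s)f(x)$. Let $F:\Omega\times(0,\infty)\to[0,\infty)$ be a Carathéodory function with

$$\sup_{a\le s\le b}F(\cdot,s)\in L^1(\Omega)\quad(0<a<b),\qquad F(x,0):=\liminf_{s\to0}F(x,s).$$

If $u\geq0$ and $u^{a,b}\in BV(\Omega)$ for all $0<a<b$, define measures on $\Omega$ by

$$g(u)|Du|:=\int_0^\infty g(t)\,|D\chi_{E_t}|\,dt,\qquad \mu_u:=g(u)|Du|+F(x,u)\,dx .$$

By the coarea formula, $g(u)|Du|$ is the increasing limit of $|D\Gamma(u^{a,b})|$ as $a\to0$ and $b\to\infty$.

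Suppose these truncations have no jump part. Then $u$ has an approximate limit $\tilde u\in[0,\infty]$ at $\mathcal H^{N-1}$-a.e. point, and $|D\chi_{E_t}|$ is concentrated on $\{\tilde u=t\}$. So for such $u\in BV(\Omega)$ our measure is the usual $g(\tilde u)|Du|$, and the value $g(0)$ plays no role.

**Definition.** A measurable $u:\Omega\to[0,\infty)$ is a *solution* if each $T_ku$ belongs to $BV(\Omega)$ and has no jump part, $\mu_u$ is finite, and there is $z$ with $|z|\le1$ such that, for all $k>0$,

$$-\operatorname{div}z=\mu_u,\qquad (z,DT_ku)=|DT_ku|,\qquad T_ku\,(1+[z,\nu])=0\ \text{ on }\partial\Omega .$$

A bounded solution is a solution in the sense of [GOP, Definition 3.1]. Conversely, every solution in that sense is one in ours. Indeed, $\mu_u$ is finite by (F1), and the absence of jumps is automatic, as follows. On the jump set of $T_ku$, let $z^\pm\in[-1,1]$ be the one-sided normal traces of $z$, with the normal pointing towards the larger value. There $(z,DT_ku)=\frac12(z^++z^-)|DT_ku|$ and $\operatorname{div}z=(z^+-z^-)\mathcal H^{N-1}$; see [CD]. Hence $z^+=z^-=1$, so $\operatorname{div}z$ does not charge this set. Since $g>0$, the set is $\mathcal H^{N-1}$-null.

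Call a Radon measure $\mu\ge0$ on $\Omega$ *admissible* if $\int\varphi\,d\mu\le\int|\nabla\varphi|$ for all $0\le\varphi\in C_c^\infty(\Omega)$.

**Lemma 1.** *A measure $\mu\geq 0$ is admissible if and only if $\mu=-\operatorname{div}z$ for some $z$ with $|z|\le1$. In that case*

$$\int\phi^*d\mu\le V(\phi)\qquad\text{for }0\le\phi\in X,$$

*with equality if and only if $(z,D\phi)=|D\phi|$ and $\phi(1+[z,\nu])=0$ on $\partial\Omega$.*

*Proof.* Let $\mu$ be admissible. Mollifying $|\varphi|$ gives $|\int\varphi\,d\mu|\le\|\nabla\varphi\|_1$ for all $\varphi\in C_c^\infty(\Omega)$. By Hahn–Banach, the map $\nabla\varphi\mapsto\int\varphi\,d\mu$ extends to a functional of norm at most one on $L^1(\Omega;\mathbb R^N)$. This functional is $z$. The converse is clear. The rest follows from (F1) and (2.1). ∎

Taking characteristic functions for $\phi$, we see that if $\mu_u$ is admissible then

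$$\mu_u(\Omega)\le P(\Omega),\qquad \mu_u(B)\le P(B),\qquad \int_EF(x,u)\le P(E) \tag{2.2}$$

for all open balls $B\Subset\Omega$ and all measurable $E\subset\Omega$.

**Lemma 2.** *Suppose each $T_ku$ belongs to $BV(\Omega)$ and has no jump part. Then $u$ is a solution if and only if $\mu_u$ is admissible and*

$$P(E_t)=\mu_u(\{\tilde u>t\})\quad\text{for a.e. }t>0. \tag{2.3}$$

*Proof.* Integrating over $(0,k)$ shows that (2.3) is equivalent to $V(T_ku)=\int T_k\tilde u\,d\mu_u$ for all $k$. Apply Lemma 1. ∎

In particular, every solution satisfies $V(T_ku)\le kP(\Omega)$.

## 3. A general existence result

### The approximation

For $n\ge2$ and $s\in\mathbb R$, put $\tau_n(s)=\max(\frac1n,\min(s,n))$ and

$$W_n=W\circ\tau_n,\qquad g_n=g\chi_{(1/n,n)},\qquad F_n(x,s)=\min\{n,F(x,\tau_n(s))\}\,\min\{1,(n-s)^+\}.$$

Then $W_n'=g_nW_n$ a.e. The function $W_n$ is bounded above and away from zero, and $F_n$ is bounded. For $1<p<2$, the Leray–Lions theorem [LL] therefore gives a weak solution $u\in W_0^{1,p}(\Omega)$ of

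$$-\operatorname{div}\big(W_n(u)|\nabla u|^{p-2}\nabla u\big)=W_n(u)F_n(x,u). \tag{3.1}$$

Testing with $u^-$ and $(u-n)^+$ gives $0\le u\le n$. Testing with $u$ gives $\int|\nabla u|^p\le n^2|\Omega|W(n)/W(1/n)$.

Fix $C_n$ larger than this bound and than $n$, $W(n)$ and $\sup g_n$. Put $p_n=1+C_n^{-2}$, and let $u_n$ solve (3.1) with $p=p_n$. Write $F_n=F_n(x,u_n)$ and $z_n=|\nabla u_n|^{p_n-2}\nabla u_n$. Testing (3.1) with $\varphi/W_n(u_n)$ gives

$$\int z_n\cdot\nabla\varphi=\int\varphi\,\big(g_n(u_n)|\nabla u_n|^{p_n}+F_n\big)\qquad\text{for }\varphi\in W_0^{1,p_n}\cap L^\infty. \tag{3.2}$$

For $a>0$ define

$$I_n(a)=\int_{\{u_n>a\}}W_n(u_n)F_n,\qquad \varepsilon(a)=\limsup_{n\to\infty}I_n(a).$$

Let $\psi:[0,n]\to[0,1]$ be nondecreasing, Lipschitz and zero on $[0,a]$. Test (3.1) with $\psi(u_n)$ and use Young's inequality $|\xi|\le|\xi|^p+p-1$. This gives

$$\int|\nabla\psi(u_n)|\le\frac{I_n(a)}{W(a)}+(p_n-1)|\Omega|\operatorname{Lip}\psi. \tag{3.3}$$

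**Proposition 3.** *If $\varepsilon(k)\to0$ as $k\to\infty$, there is a solution with source $F$. If $\varepsilon(k)=0$ for some $k$, there is a bounded one.*

*Proof.* **Step 1: compactness.** The hypothesis and the integrability assumption on $F$ give $\varepsilon(a)<\infty$ for every $a>0$. By (3.3), each sequence $u_n^{a,b}$ with $0<a<b$ is bounded in $W^{1,1}(\Omega)$. Along a diagonal subsequence, $u_n\to u$ a.e., where $u:\Omega\to[0,\infty]$ and all $u^{a,b}\in BV(\Omega)$. The traces of these truncations define a trace of $u$ with values in $[0,\infty]$.

By (3.3) and lower semicontinuity,

$$V\big(\min\{1,(u-k)^+\}\big)\le\varepsilon(k)/W(k)\longrightarrow0\qquad(k\to\infty).$$

So $u$ is finite a.e. in $\Omega$, and its trace is finite a.e. on $\partial\Omega$. If $\varepsilon(k)=0$, then $u\le k+1$.

For fixed $q<\infty$ and large $n$, Hölder's inequality gives

$$\|z_n\|_q\le C_n^{(p_n-1)/p_n}|\Omega|^{1/q-(p_n-1)/p_n}\longrightarrow|\Omega|^{1/q}.$$

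We may therefore assume that $z_n\rightharpoonup z$ in $L^2$, with $|z|\le1$.

**Step 2: $\mu:=\mu_u$ is admissible.** We have $\liminf F_n\ge F(x,u)$ a.e., with convergence where $u>0$. Take $0\le\varphi\in C_c^\infty(\Omega)$ in (3.2), and keep the gradient term only on $\{a<u_n<b\}$. Young's inequality, lower semicontinuity and Fatou's lemma give

$$\int z\cdot\nabla\varphi\ge\int\varphi\,|D\Gamma(u^{a,b})|+\int\varphi F(x,u).$$

Letting $a\to0$ and $b\to\infty$, we get $-\operatorname{div}z\ge\mu$. So $\mu$ is admissible, and $\operatorname{div}z$ is a finite measure by (F1). We will not need equality here.

**Step 3: an energy inequality.** Fix $k>0$ and put

$$\rho_{n,k}=W(k)\chi_{\{u_n>k\}}\,g_n(u_n)|\nabla u_n|^{p_n}.$$

For large $n$, testing (3.2) with $(W_n(u_n)-W(k))^+$ gives

$$\int\rho_{n,k}=\int(W_n(u_n)-W(k))^+F_n\le I_n(k).$$

Along a further subsequence, $\rho_{n,k}$ converges weakly-* to a measure $\rho_k\ge0$ on $\overline\Omega$ of mass at most $\varepsilon(k)$.

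Let $0<a<k$. Let $\Phi:[0,\infty)\to[0,W(k)]$ be Lipschitz and piecewise $C^1$, zero on $[0,a]$, constant on $[k,\infty)$, and such that $\Phi'\ge g\Phi$ on $(a,k)$. Put

$$\Psi(s)=\int_0^{\min(s,k)}(\Phi'-g\Phi).$$

For $0\le\varphi\in C_c^\infty(\mathbb R^N)$ and large $n$, testing (3.2) with $\Phi(u_n)\varphi$ gives

$$\int\varphi\,\Psi'(u_n)|\nabla u_n|^{p_n}+\int\Phi(u_n)z_n\cdot\nabla\varphi\le\int\varphi\,\Phi(u_n)F_n+\int\varphi\,\rho_{n,k}.$$

For $L\ge k$, the functions $\Phi(u_n)F_n\chi_{\{u_n\le L\}}$ have a common integrable majorant, while $\int_{\{u_n>L\}}\Phi(u_n)F_n\le I_n(L)$. Since $\varepsilon(L)\to0$, it follows that $\Phi(u_n)F_n\to\Phi(u)F(x,u)$ in $L^1$. In the first term we use Young's inequality and lower semicontinuity for the zero extensions of $\Psi(u_n)$ to $\mathbb R^N$. We obtain

$$\int_\Omega\varphi\,|D\Psi(u)|+\int_{\partial\Omega}\varphi\,\Psi(u)+\int_\Omega\Phi(u)z\cdot\nabla\varphi\le\int_\Omega\varphi\,\Phi(u)F(x,u)+\int\varphi\,d\rho_k .$$

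By (F2), this is an inequality between finite measures on $\mathbb R^N$. Restricting it to $\partial\Omega$ gives

$$\int_{\partial\Omega}\big(\Psi(u)+\Phi(u)[z,\nu]\big)^+\le\varepsilon(k). \tag{3.4}$$

Evaluating it on $\Omega$, and using $\operatorname{div}(\Phi(u)z)(\Omega)=\int_{\partial\Omega}\Phi(u)[z,\nu]$, gives

$$|D\Psi(u)|(\Omega)-\int_{\partial\Omega}\Phi(u)[z,\nu]\le\int_\Omega\Phi(u)F(x,u)+\varepsilon(k). \tag{3.5}$$

**Step 4: the boundary.** Let $0<a<b<c<k$. Choose

$$\Phi(s)=\frac{s^{a,b}-a}{b-a}\,W(\min(s,k)).$$

For $s\in[b,c]$ we have $\Psi(s)\ge W(a)$ and $\Phi(s)=W(s)\le W(c)$. Letting $k\to\infty$ in (3.4) gives

$$[z,\nu]\le-W(a)/W(c)\quad\text{a.e. on }\{x\in\partial\Omega: b\le u\le c\}.$$

Let $a,b,c$ range over the positive rationals. Since the trace is finite a.e., we get

$$[z,\nu]=-1\quad\text{a.e. on }\{x\in\partial\Omega:u>0\}. \tag{3.6}$$

**Step 5: the level-set identity.** Now choose $\Phi(s)=W(s^{a,k})-W(a)$, and write $w=W(u^{a,k})$. Then $\Psi(u)=W(a)\log(w/W(a))$. By (3.5) and (3.6),

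$$W(a)|D\log w|(\Omega)+\int_{\partial\Omega}\Phi(u)\le\int\Phi(u)F(x,u)+\varepsilon(k).$$

Add $\int(w^*-W(a))\,|D\log w|$ to both sides, and use $\mu\ge|D\log w|+F(x,u)$. The result is

$$\Big[\int_\Omega w^*|D\log w|-|Dw|(\Omega)\Big]+\Big[V(\Phi(u))-\int_\Omega\Phi(u)^*d\mu\Big]\le\varepsilon(k). \tag{3.7}$$

The second bracket is nonnegative by Lemma 1. By the chain rule, the first bracket equals

$$\int_{J_w}\kappa(w^+,w^-)\,d\mathcal H^{N-1},\qquad \kappa(x,y)=\frac{x+y}2\log\frac xy-(x-y),$$

where $w^+>w^-$ are the values on the jump set $J_w$. We have $\kappa(y,y)=0$, and $\partial_x\kappa=\frac12(\log\frac xy+\frac yx-1)>0$ for $x>y$. So the first bracket is nonnegative and nondecreasing in $k$. Since $\varepsilon(k)\to0$, it vanishes for every $k$. Hence no $u^{a,k}$ has a jump part.

The second bracket now equals

$$\int_a^kW'(t)\,\big(P(E_t)-\mu(\{\tilde u>t\})\big)\,dt.$$

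The integrand is nonnegative a.e., by Lemma 1 applied to $u^{s,t}-s$ for all $0<s<t$. Letting $k\to\infty$ in (3.7), and then $a\to0$, proves (2.3).

In particular $P(E_t)\le P(\Omega)$ for a.e. $t>0$. So $T_ku\in BV(\Omega)$, and $T_ku$ has no jump part because it is the limit of $u^{a,k}-a$ in the $BV$ norm. By Lemma 2, $u$ is a solution. ∎

## 4. Proof of Theorem A

Let $u$ be a bounded solution with source $F$, and suppose $S=\|u\|_\infty>0$. For $0<t<S$ put $\phi_t=(u-t)^+$, so that $V(\phi_t)>0$. Integrating (2.3) over $(t,S)$ gives $V(\phi_t)=\int\phi_t^*\,d\mu_u$. The gradient term contributes at most $(S-t)\max_{[t,S]}g\cdot V(\phi_t)$. Therefore

$$(1-o(1))\,V(\phi_t)\le\int\phi_t\,F(x,u)\qquad\text{as }t\uparrow S. \tag{4.1}$$

**Lemma 4.** *Let $M>0$, and suppose $\int_EF(x,M)\le P(E)$ for all $E\subset\Omega$. Then there is a solution with source $F$ and $u\le M$.*

*Proof.* For $s>M$, redefine $F(x,s)=F(x,M)(M+1-s)^+$. Then $\varepsilon(M+1)=0$, so Proposition 3 gives a bounded solution. Suppose $S=\|u\|_\infty>M$. For $M<t<S$, the hypothesis and the coarea formula give

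$$\int\phi_tF(x,u)\le(M+1-t)^+V(\phi_t).$$

This contradicts (4.1). So $u\le M$, and the modification of $F$ is immaterial. ∎

**Part 1.** The set $Z$ is closed, because $h$ is lower semicontinuous on $[0,\infty)$. Let $M\in Z$. If $M>0$, Lemma 4 with $F=h(s)f(x)$ gives a solution $u\le M$. If $M=0$, then $h(0)f$ is admissible by the coarea formula, so $u=0$ is a solution by Lemma 2.

Conversely, let $u$ be a bounded solution. By (2.2), $\big(\min_{[0,\|u\|_\infty]}h\big)\int_Ef\le P(E)$ for every $E$. So $Z$ meets $[0,\|u\|_\infty]$.

**Part 2.** First let $f\in L^N$, and let $(K_j)$ be a minimising sequence for $\Lambda$. Its perimeters are bounded, and

$$c|K_j|^{1/N'}\le P(K_j)\le C\int_{K_j}f\le C\|f\|_{L^N(K_j)}|K_j|^{1/N'}.$$

So $|K_j|$ is bounded away from zero. A subsequence converges in $L^1$ to a set $K$ with $0<P(K)\le\Lambda\int_Kf$, and $K$ attains $\Lambda$.

Now let $K$ be any set attaining $\Lambda$; then $\Lambda>0$. By (2.2), every solution satisfies

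$$\int_Kh(u)f\le\Lambda\int_Kf. \tag{4.2}$$

So the existence of a solution forces $Z\ne\emptyset$.

Next suppose $M>0$ and $h(M)=\Lambda$. Apply Lemma 4 to

$$F(x,s)=\begin{cases}\Lambda Ms^{-1}f(x),&x\in K,\\ h(s)f(x),&x\notin K.\end{cases}$$

The resulting solution satisfies $u\le M$, and $\int_K(M/u)f\le\int_Kf$ by (2.2). Hence $u=M$ a.e. on $K\cap\{f>0\}$. So $\|u\|_\infty=M$ and $F(x,u)=h(u)f$ a.e., which means that $u$ solves (P).

**Part 3.** Choose $k>0$ with $|E_k|>0$. For $0<a<k$, the function $\Gamma(k)-\Gamma(u^{a,k})$ vanishes on $E_k$. Its variation in $\Omega$ is at most $P(\Omega)$, by (2.2). By the Poincaré and trace inequalities, it is bounded in $L^1(\Omega)$ and in $L^1(\partial\Omega)$ uniformly in $a$. On $\{u=0\}$ it equals $\int_a^kg$, which tends to infinity as $a\to0$. This proves both positivity statements.

Suppose now that $\Lambda$ is attained and $u\not\equiv0$ is a bounded solution. By (4.2) and positivity, $h(s)\le\Lambda$ for some $s>0$. By (4.1) and $\Lambda\int\phi_tf\le V(\phi_t)$, we have $h(\|u\|_\infty)\ge\Lambda$. So $\Lambda\in h((0,\infty))$ by continuity. The converse follows from Part 2. ∎

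## 5. Proof of Theorem B

**Part 1.** Let $z_i$ and $\mu_i$ be the fields and measures of $u_i$, and put $F_i=h(u_i)f_i$. All $BV$ functions in this proof have no jump part, and we identify them with their precise representatives.

Fix $M>\|u_1\|_\infty$, $0<a<M$ and $\delta>0$. Put

$$v_i=\Gamma(u_i^{a,M})-\Gamma(M)\le0,\qquad d=(1+\delta)v_1-v_2-\delta\in X.$$

Since $u_i^{a,M}-a=T_Mu_i-T_au_i$, the definition of solution and (F3) give $(z_i,Dv_i)=|Dv_i|$. Consequently

$$(z_1,Dd)\ \ge\ (1+\delta)|Dv_1|-|Dv_2|\ \ge\ (z_2,Dd). \tag{5.1}$$

Wherever $d>0$, in $\Omega$ or on $\partial\Omega$, we have $v_1>v_2+\delta$. So $u_1>a$ and $u_2<M$ there. It follows that on $\{d>0\}$,

$$\mu_1=|Dv_1|+F_1,\qquad \mu_2\ge|Dv_2|+F_2,\qquad [z_1,\nu]=-1\le[z_2,\nu].$$

The function $h$ is positive, continuous and strictly decreasing. By compactness there is $c>0$ such that $h(s)\ge(1+c)h(t)$ whenever $s,t\in[a,M]$ and $\Gamma(t)\ge\Gamma(s)+\delta$. Therefore

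$$F_2\ge(1+c)F_1\quad\text{a.e. on }\{d>0\}.$$

Let $\Theta(s)=(s^+)^q$ and $\psi=\Theta'$. Since $d$ is bounded, we can take $q\ge3$ so large that

$$\Theta(d)\le\tfrac12\min(\delta,c)\,\psi(d). \tag{5.2}$$

Apply (2.1) with $\phi=\psi(d)$ to both fields and subtract. By (F3), (5.1) and the boundary inequality, $\int\psi(d)\,d\mu_2\le\int\psi(d)\,d\mu_1$. Hence

$$\int\psi(d)|Dv_2|+c\int\psi(d)F_1\le\int\psi(d)|Dv_1|. \tag{5.3}$$

Next apply (2.1) to $z_1$ with $\phi=\Theta(d)$. By (F3) and (5.1),

$$\int\psi(d)\big((1+\delta)|Dv_1|-|Dv_2|\big)+\int_{\partial\Omega}\Theta(d)\le\int\Theta(d)\big(|Dv_1|+F_1\big). \tag{5.4}$$

Adding (5.3) and (5.4), and using (5.2), gives

$$\frac\delta2\int\psi(d)|Dv_1|+\frac c2\int\psi(d)F_1+\int_{\partial\Omega}\Theta(d)\le0 .$$

All three terms therefore vanish, and (5.3) then gives $\int\psi(d)|Dv_2|=0$. By the chain rule, $V(\Theta(d))=0$. So $d\le0$ a.e. Letting $\delta\to0$ and then $a\to0$ gives $u_1\le u_2$.

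**Part 2.** Let $u$ be a solution. The function $y(t)=\mu_u(\{\tilde u>t\})$ is finite and nonincreasing. By (2.3), for a.e. $t>0$,

$$y(t)\le\int_t^\infty g(s)P(E_s)\,ds+h(t)\int_{E_t}f\le\Big(\int_t^\infty g+\frac{h(t)}\Lambda\Big)y(t).$$

The last factor in parentheses is less than one for large $t$. So $P(E_t)=0$ for a.e. large $t$, and $u$ is bounded. Existence follows from Theorem A and uniqueness from Part 1. ∎

## 6. Proof of Theorem C

If $h(\infty)>0$, then (2.2) rules out large constant data. So assume $h(\infty)=0$.

If $\Gamma(\infty)<\infty$, then (1.3) holds. Moreover $I_n(k)\le W(\infty)h(k)\|f\|_1$ for $k\ge1$, so Proposition 3 gives a solution for every nonnegative $f\in L^1$.

From now on $\Gamma(\infty)=\infty$. Put

$$H=h\circ\Gamma^{-1}\ \text{ on }[0,\infty),\qquad \eta_j=e^{\beta j}H(j)\quad(j=0,1,\dots).$$

Substituting $t=\Gamma(s)$ and using the monotonicity of $H$, we see that (1.3) is equivalent to $\eta\in\ell^{m'}$. Note also that $1-\beta=N'/m'$.

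### Sufficiency

Assume $\eta\in\ell^{m'}$ and $0\le f\in L^m$. With $u_n$ as in Section 3, put

$$v_n=\Gamma(\max(u_n,1)),\qquad Y_n=1+I_n(1)<\infty.$$

For an integer $j\ge0$ with $e^j<W(n)$, apply (3.3) with $a=\Gamma^{-1}(j)$ and $\psi=\min\{1,(\Gamma-j)^+\}$. The error term is at most $|\Omega|/C_n\le|\Omega|e^{-j}$. If instead $e^j\ge W(n)$, the set $\{v_n>j\}$ is null. Sobolev's inequality therefore gives, with $C$ independent of $n$ and $j$,

$$|\{v_n>j\}|\le C\,(Y_ne^{-j})^{N'}\qquad(j\ge0). \tag{6.1}$$

On $\{j<v_n\le j+1\}$ we have $W(u_n)h(u_n)\le e^{1+(1-\beta)j}\eta_j$. By (6.1), the $L^{m'}$ norm of $W(u_n)h(u_n)$ on this set is at most $C\eta_jY_n^{1-\beta}$. Take the $\ell^{m'}$ norm in $j$ and apply Hölder's inequality:

$$I_n(k)\le C\,\|\eta\|_{\ell^{m'}}\,Y_n^{1-\beta}\,\|f\|_{L^m(\{u_n>k\})}\qquad(k\ge1).$$

Since $\beta>0$, the case $k=1$ shows that $(Y_n)$ is bounded. Then (6.1) gives $\sup_n|\{u_n>k\}|\to0$ as $k\to\infty$. Hence $\varepsilon(k)\to0$, and Proposition 3 gives a solution.

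### Necessity

Assume $\eta\notin\ell^{m'}$. Then $H>0$ everywhere.

**The datum.** By the uniform boundedness principle, there is a nonnegative $\xi\in\ell^m$ with $\sum_j\xi_j\eta_j=\infty$. Put

$$b_k=\sum_{j\ge0}e^{-\beta|k-j|/2}\,\xi_j .$$

Then $b\in\ell^m$ by Young's convolution inequality, and $b_k\ge ce^{-\beta k/2}$ for some $c>0$.

After a translation, assume $B_R=B_R(0)\Subset\Omega$. Define

$$r_k=Re^{-k/(N-1)},\qquad A_k=B_{r_k}\setminus B_{r_{k+1}},\qquad f=\sum_{k\ge0}b_k\,r_k^{-N/m}\chi_{A_k}\in L^m(\Omega).$$

Suppose that $u$ is a solution for this datum, and put $v=\Gamma(\max(u,1))\ge0$. The truncations of $v$ have variation at most $P(\Omega)$, and $v$ is finite a.e. So $v\in BV(B_R)$ by Poincaré's inequality. Moreover

$$\mu_u\ge|Dv|+H(v)f\quad\text{on }B_R.$$

**An upper bound for $v$.** Let $\sigma=P(B_1)$. By (2.2), $\mu_u(B_r)\le\sigma r^{N-1}$ for $r\le R$. Fubini's theorem gives

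$$\int_{B_R\setminus B_{r_{k+1}}}|x|^{1-N}d\mu_u\le\frac{\mu_u(B_R)}{R^{N-1}}+(N-1)\int_{r_{k+1}}^R\frac{\mu_u(B_r)}{r^N}\,dr\le\sigma(k+2). \tag{6.2}$$

For a.e. $r<r'$, the means of $v$ on $\partial B_r$ and $\partial B_{r'}$ differ by at most $\sigma^{-1}\int_{\{r\le|x|\le r'\}}|x|^{1-N}|Dv|$. This follows by integrating along rays for smooth functions, and by mollification in general.

Let $\bar v_k$ be the mean of $v$ on $A_k$, and put

$$\alpha_k=\sigma^{-1}\int_{A_k}|x|^{1-N}H(v)f,\qquad S_k=\alpha_0+\dots+\alpha_k .$$

Averaging the bound on spherical means and using (6.2), we get

$$\bar v_k\le\bar v_0+k+2-S_k .$$

The annuli $A_k$ are connected and similar to one another. So Poincaré's inequality gives, uniformly in $k$,

$$\frac1{|A_k|}\int_{A_k}|v-\bar v_k|\le Cr_k^{1-N}|Dv|(B_{r_k})\le C.$$

By Chebyshev's inequality, there is an integer $L>0$ independent of $k$ such that

$$v\le j_k:=k+L-\lfloor S_k\rfloor\quad\text{on at least half of }A_k .$$

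In particular $j_k\ge0$, so $S_k\le k+L+1$. Since $r_k^{1-N/m}=R^{1-N/m}e^{\beta k}$, we also obtain

$$\alpha_k\ge c\,e^{\beta k}\,b_k\,H(j_k). \tag{6.3}$$

**The contradiction.** If $(j_k)$ were bounded, (6.3) would give $\alpha_k\ge ce^{\beta k/2}$, contradicting $S_k\le k+L+1$. So $(j_k)$ is unbounded. Since $j_{k+1}\le j_k+1$, it takes every integer value $j\ge j_0$.

Insert $b_k\ge e^{-\beta|k-j_k|/2}\xi_{j_k}$ into (6.3), and use $|k-j_k-S_k|\le L+1$:

$$\alpha_k\ge c\,e^{\beta(k-j_k)-\beta|k-j_k|/2}\,\xi_{j_k}\eta_{j_k}\ge c'\,e^{\beta S_k/2}\,\xi_{j_k}\eta_{j_k}.$$

Therefore

$$c'\sum_{j\ge j_0}\xi_j\eta_j\le\sum_{k\geq0}\alpha_k\,e^{-\beta S_k/2}\le\int_0^\infty e^{-\beta s/2}\,ds<\infty .$$

This contradicts the choice of $\xi$. So (P) has no solution for this $f$. ∎
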